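\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bT}{\mathbf T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ph}[1]{\phi_{#1}}
\let\ze=\zeta
\let\la=\lambda
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}

\title[Blocks from unipotent degrees]{Blocks of cyclotomic Hecke algebras\\ from unipotent degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
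Chlouveraki and Malle verified the Trinh--Xue conjecture for the exceptional
groups, up to some cases in $E_8$, by computing blocks. For the types $G_2$,
${}^3D_4$, $F_4$, $E_6$ and ${}^2E_6$ we give a proof that can be checked by hand
from the unipotent degrees. It rests on a uniform proof that the defect is
constant on blocks. For $E_7$ and $E_8$ we recover only part of their theorem.
We also describe the blocks of any cyclotomic Hecke algebra by means of the
character table of its reflection group.
\end{abstract}

\maketitle

\section{Introduction}

Each $e$-Harish-Chandra series of unipotent characters of a finite reductive
group is parametrised by the characters of a cyclotomic Hecke algebra
\cite{BM93,BMM}. Trinh and Xue \cite{TX} predict that an $e$-series and a
$d$-series are related as follows:
\begin{itemize}
\item Their intersection is a union of blocks of the first algebra at a $d$th
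root of unity, and of the second at an $e$th root of unity.
\item The two resulting partitions of the intersection coincide.
\end{itemize}
Chlouveraki and Malle \cite[Thm~1.1]{CM} proved this for all exceptional types,
except for $E_8$ with $d\in\{3,4,6\}$, where they found approximate blocks
consistent with it. They use published tables of blocks and decomposition numbers
\cite{GP,CMi}, together with computer calculations in explicit representations.

\emph{This paper falls short of a new proof of their whole theorem.} It gives a
complete proof for five of the seven types, and partial results for $E_7$ and
$E_8$.

\begin{thm}\label{thm:main}
Conjecture~\ref{conj} is true in types $G_2$, ${}^3D_4$, $F_4$, $E_6$ and
${}^2E_6$.
\end{thm}

The idea is that the blocks on both sides satisfy the same linear equations,
whose coefficients are values of unipotent degrees. These equations and the
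centre of the braid group leave almost no choice. No table of blocks and no
computer calculation is needed. We do use the KZ functor of \cite{GGOR} and,
like \cite{CM}, the basic facts recalled in Section~\ref{sec:hecke}, some of
which were established by computer.

Two of our results hold for every complex reflection group.

\begin{thm}\label{thm:gen}
Consider a cyclotomic Hecke algebra of a complex reflection group $W$,
specialised at a root of unity in $\CC$.
\begin{enumerate}
\item[(a)] Characters in the same block have the same defect.
\item[(b)] The blocks are the connected components of an explicit graph, defined
by the parameters and by the character table of $W$ with its power maps.
\end{enumerate}
\end{thm}

Part (a) was conjectured by Chlouveraki and Jacon \cite{CJ}, and observed in
\cite{CM} in all cases computed there. It yields the first of the two predictions
for most $d$ in types $E_7$ and $E_8$. Part (b) is an exact substitute for the
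heuristic algorithm of \cite[\S2.6]{CM}, and applies also to $G_{31}$ and
$G_{32}$. It is not needed for Theorem~\ref{thm:main}.

Section~\ref{sec:tools} states the conjecture, proves Theorem~\ref{thm:gen}(a)
and derives the equations. Section~\ref{sec:exc} proves Theorem~\ref{thm:main}
and the partial results for $E_7$ and $E_8$. Section~\ref{sec:graph} proves
Theorem~\ref{thm:gen}(b).

\section{Blocks and Harish-Chandra series}\label{sec:tools}

\subsection{Cyclotomic Hecke algebras}\label{sec:hecke}
For each $n\ge1$ fix any $\alpha_n\in\QQ$ with denominator $n$, and put
$\ze_n=\exp(2\pi i\alpha_n)$. Let $\bG$ be a simple algebraic group with a
Frobenius map. Orders such as $|\bG|$ are polynomials in $x$, and $v_d$ denotes
the $\Phi_d$-adic valuation. For a unipotent character $\rho$, let $b_\rho$ be
the sum of the lowest and highest exponents of $x$ in its degree polynomial
$\Deg\rho$.

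Let $(\bL,\la)$ be a unipotent $e$-cuspidal pair. Its relative Weyl group $W$ is
a reflection group on a complex vector space $V$. The fixer of a reflecting
hyperplane $H$ is cyclic, say of order $o_H$. Let $\varepsilon_{H,j}$ be its
idempotent for the character $\det^j$. The cyclotomic Hecke algebra $\cH$ of
$(\bL,\la)$ is the Hecke algebra of $W$ with certain parameters
$$u_{H,j}=\exp(2\pi ij/o_H)\,(x/\ze_e)^{a_{H,j}},\qquad a_{H,j}\in\QQ,\quad
0\le j<o_H .$$
We adjoin enough roots of $x$ to split $\cH$, and identify its characters with
$\Irr(W)$ through $x\mapsto\ze_e$. Write $\omega_\chi$ for central characters,
and put
$$z=\sum_{H,j}o_Ha_{H,j}\,\varepsilon_{H,j}\in Z(\CC W),\qquad
c_\chi=\omega_\chi(z)\in\QQ.$$
We use the following known facts.
\begin{enumerate}
\item[(H1)] $\cH$ is free of rank $|W|$ and has a symmetrising form
$\tau=\sum_\chi\chi/S_\chi$. The Schur elements $S_\chi$ are Laurent polynomials
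over $\overline\QQ$ in a root of $x$, and $S_\chi(\ze_e)=|W|/\chi(1)$. See
\cite{Ma00,CCPP} and the references there.
\item[(H2)] There is a bijection $\Psi_{\bL,\la}:\chi\mapsto\rho$ from $\Irr(W)$
to the $e$-series of $(\bL,\la)$ with
$\Deg\rho=\pm\Deg\la\,|\bG:\bL|_{x'}/S_\chi$. This holds for all connected
reductive groups \cite[Thm~3.2]{BMM}, \cite[Prop.~7.1]{Ma00}.
\item[(H3)] The sum $b_\rho+c_\chi$ is constant on the series. If $\gamma\in\QQ$
and $W$ contains the scalar $\xi=\exp(2\pi i\gamma)$, then the corresponding
central braid $\bpi^\gamma$ acts in $\chi$ by
$\omega_\chi(\xi)(x/\ze_e)^{\gamma c_\chi}$ \cite[\S4]{BMi}, \cite[\S6]{BMM99}.
\item[(H4)] The Hecke algebra $\cH'$ of a parabolic subgroup $W'$, with the same
parameters, maps to $\cH$ compatibly with restriction of characters \cite{BMR}.
If $\bL$ is a torus, then $\cH'$ is the algebra of $(\bL,1)$ in an $e$-split Levi
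subgroup $\bL'$ with $v_e|Z^\circ(\bL')|=\dim V^{W'}$ \cite{BM93}.
\end{enumerate}

\subsection{The conjecture}
Let $d\ne e$ and $\kappa=\alpha_d-\alpha_e$. Substituting
$x/\ze_e=\exp(2\pi i(\kappa+t))$ gives an algebra $\cH_R$ over $R=\CC[[t]]$,
whose reduction modulo $t$ is the specialisation of $\cH$ at $\ze_d$. Its
primitive central idempotents $1_B$ partition $\Irr(W)$ into blocks $B$. We
transport these to the $e$-series by $\Psi_{\bL,\la}$, and call them its
\emph{blocks at $\ze_d$}.

\begin{conj}[{\cite[Conj.~4.1]{TX}}, as stated in \cite{CM}]\label{conj}
The bijections in {\rm(H2)} can be chosen, simultaneously for all cuspidal pairs,
so that the intersection of any $e$-series with any $d$-series is a disjoint
union of sets that are both blocks of the first at $\ze_d$ and blocks of the
second at $\ze_e$.
\end{conj}

For $d=e$ all blocks are singletons, so we always take $d\neq e$.

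\subsection{The defect}\label{sec:defect}
Here $W$, the rational exponents $a_{H,j}$ and $\kappa\in\QQ$ may be arbitrary.
The \emph{defect} $\delta(\chi)$ is the $t$-adic valuation of $S_\chi\in R$.

Write $z=\gamma_1+\sum_s\gamma_ss$, summing over the reflections, and put
$k=\kappa+t$. The rational Cherednik algebra over $R$ is generated by
$S(V^*)\rtimes W$ and $S(V)\rtimes W$ subject to
\begin{equation}\label{eq:rel}
[y,\xi]=\xi(y)+k\sum_s\gamma_s\,(\xi-s\xi)(y)\,s\qquad(y\in V,\ \xi\in V^*).
\end{equation}
We quote the following from \cite[\S\S2,5]{GGOR} and \cite[\S5]{Ro}.
\begin{enumerate}
\item[(KZ)] Its category $\cO_R$ is a highest weight category over $R$, with
standard modules $\Delta(\chi)=R\otimes S(V^*)\otimes E_\chi$, where $E_\chi$
affords $\chi$. Some projective object $P$ has
$\operatorname{End}(P)^{\rm op}\cong\cH_R$. The functor $\Hom(P,-)$ sends
$\Delta(\chi)$ to a lattice affording $\chi$, and induces a bijection on blocks.
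\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:gen}(a)]
The relations \eqref{eq:rel} are defined over $R_0=\overline\QQ[[t]]$. So are the
standard modules and a projective generator, whose construction in
\cite[\S2]{GGOR} is algebraic. As $R_0$ is complete with algebraically closed
residue field, every projective of $\cO_R$ descends to $R_0$. Hence
$\cH_R\cong R\otimes_{R_0}E$ for an $R_0$-algebra $E$, free of finite rank, on
which every $\chi$ takes values in $R_0$.

The trace forms on $E$ span those on $\cH_R$. Their Gram determinant modulo $t$
is a polynomial which by (H1) is non-zero at some complex point, and therefore at
some algebraic point. Thus $E$ has a symmetrising form $\tau_0=\sum g_\chi\chi$
with $g_\chi\in\overline\QQ((t))$. Now $\tau=\tau_0(h\,\cdot)$ for a central unit
$h$ of $\cH_R$, so
$$1/S_\chi=\omega_\chi(h)\,g_\chi .$$
By (H1), $S_\chi$ is a power series in $2\pi it$ with algebraic coefficients. So
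the constant term of $\omega_\chi(h)$ lies in
$(2\pi i)^{-\delta(\chi)}\overline\QQ^\times$. This constant term depends only on
the block of $\chi$. Since $\pi$ is transcendental, so does $\delta(\chi)$.
\end{proof}

\subsection{Unions of blocks}
Put $r_d(\rho)=v_d(|\bG|/\Deg\rho)$, and define $r_d(\la)$ likewise inside $\bL$.
By (H2),
\begin{equation}\label{eq:def}
\delta(\chi)=r_d(\rho)-r_d(\la).
\end{equation}
Let $\eta_d(\rho)$ be the value at $\ze_d$ of
$\Deg\rho(x)/\Deg\rho(x^{-1})=\pm x^{b_\rho}$. By (H1) and (H2), the ratio of two
degrees in one $d$-series has a non-zero rational value at $\ze_d$, hence the
same value at $\ze_d^{-1}$. So $r_d$ and $\eta_d$ are constant on each
$d$-series. Call a $d$-series \emph{separated} if $r_d=0$ on it, or if no other
$d$-series has the same pair $(r_d,\eta_d)$.

\begin{prop}\label{prop:union}
For any choice of the bijections $\Psi$, a separated $d$-series meets each
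$e$-series in a union of blocks at $\ze_d$.
\end{prop}

\begin{proof}
If $r_d(\rho)=0$, then $S_\chi$ is a unit of $R$ and $\{\chi\}$ is a block. In
general, $r_d$ is constant on blocks by \eqref{eq:def} and
Theorem~\ref{thm:gen}(a). So is
$\eta_d(\rho)=\eta_e(\rho)\exp(2\pi i\kappa b_\rho)$, by (H3) with $\gamma=1$.
\end{proof}

Suppose that $d$ is regular, so that the centraliser $\bT_d$ of a Sylow $d$-torus
is a torus. We call the series $\cT_d$ of $(\bT_d,1)$ \emph{toral}. It is the
only $d$-series with $r_d=v_d|\bG|$, so it is separated. It consists of the
$\rho$ for which
$$n_d(\rho):=\Deg\rho(\ze_d)$$
is non-zero, and $|n_d(\rho)|$ is the degree of the corresponding character of
the relative Weyl group \cite[Thm~5.24]{BMM}.

\subsection{Balanced sets}
The \emph{weight} $w_\chi$ is the leading coefficient in $t$ of $\chi(1)/S_\chi$.
A set $X$ of characters is \emph{$m$-balanced} if
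$\sum_{\chi\in X}w_\chi\,g(c_\chi)=0$ for all polynomials $g$ of degree less than
$m$. By (H3) we may replace $c_\chi$ by $b_\rho$. The next lemma develops the
integrality test of Geck and Rouquier used in \cite[Lemma~6]{CMi}.

\begin{lem}\label{lem:bal}
A block $B$ of defect $\delta$ is $m$-balanced if
\begin{enumerate}
\item[(a)] $m\le\delta$, or
\item[(b)] the Hecke algebras of the parabolic subgroups of rank less than $m$
have only characters of defect less than $\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) On $B$, the braid $\bpi$ acts by $\xi\exp(2\pi itc_\chi)$ with $\xi$
constant. For $j<\delta$, take the coefficient of $t^{j-\delta}$ in
$\tau((\xi^{-1}\bpi-1)^j1_B)\in R$.

(b) Let $W'$ be such a subgroup, and let $1_\psi$ be the central idempotent of
$\psi\in\Irr(W')$ in the generic fibre of $\cH'_R$. Since
$S_\psi1_\psi\in\cH'_R$, the series
$$\tau(1_B1_\psi)=\psi(1)\sum_{\chi\in B}\langle\chi|_{W'},\psi\rangle/S_\chi$$
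has a pole of order less than $\delta$. So the class function
$\sum_{\chi\in B}w_\chi\chi/\chi(1)$ vanishes on $W'$. It therefore vanishes on
all products of fewer than $m$ reflections. Evaluate it on $z^j$ for $j<m$.
\end{proof}

\begin{prop}\label{prop:sym}
Let $d,e$ be regular, and put
$$I_{d,e}=\cT_d\cap\cT_e,\qquad m=\max\{v_d|\bG:\bT_e|,\ v_e|\bG:\bT_d|\}.$$
On either side, $I_{d,e}$ is a union of blocks, and each of these is $m$-balanced
for the weights $n_d(\rho)n_e(\rho)$.
\end{prop}

\begin{proof}
By symmetry we consider only the blocks of $\cT_e$. The first claim is
Proposition~\ref{prop:union}. By (H1) and (H2), $\chi(1)/S_\chi$ is a fixed
multiple of $n_e(\rho)\Deg\rho/|\bG:\bT_e|_{x'}$. So on $I_{d,e}$ the weights are
proportional to $n_dn_e$, and the defect is $\delta=v_d|\bG:\bT_e|$.

Suppose that a parabolic subgroup $W'$ has a character of defect at least
$\delta$. By (H2), the Levi subgroup $\bL'$ of (H4) then contains a Sylow
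$d$-torus of $\bG$. Thus $Z^\circ(\bL')$ lies in a conjugate of $\bT_d$, and $W'$
has rank at least $v_e|\bG:\bT_d|$. Now apply both parts of Lemma~\ref{lem:bal}.
\end{proof}

Every set $X$ to which we apply this has the following property:
\begin{enumerate}
\item[(N)] no non-empty subset on which $b$ is constant has total weight zero.
\end{enumerate}
By the Vandermonde determinant, $b$ then takes more than $m$ values on any
non-empty $m$-balanced subset. This gives the \emph{size test}: if $X$ is a
non-empty union of $m$-balanced blocks and $|X|\le2m+1$, then $X$ is one block.

\subsection{Central characters}\label{sec:class}
Let $\bG$ be of type $G_2$, $F_4$ or $E_6$, and let $d,e$ be regular. The
relative Weyl group of $\bT_e$ contains $\ze_e$, and $e$ divides $b_\rho$ for
$\rho\in\cT_e$. By (H3), up to a common factor, $\bpi^{\alpha_e}$ acts by
$f_e(\rho)x^{-\alpha_eb_\rho}$, where $f_e(\rho)$ is a root of unity and
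$f_e(\ph{1,0})=1$. Hence the fibres of
$$\rho\mapsto f_e(\rho)\exp(-2\pi i\alpha_d\alpha_eb_\rho)$$
on $I_{d,e}$ are unions of blocks of $\cT_e$. We call them \emph{classes}. We
note three consequences.
\begin{itemize}
\item $f_e$ is constant on the blocks of $\cT_e$ in $I_{1,e}$.
\item Two characters with $f_e=1$ lie in the same class exactly when their
$b$-values agree modulo $de$.
\item If $f_d=f_e$ on $I_{d,e}$, then the classes on the two sides agree.
\end{itemize}
The last point is the argument of \cite[Prop.~2.5]{CM}, where $f_d=f_e$ is drawn
from a conjecture of Digne and Michel. We shall instead determine $f_e$ from
Proposition~\ref{prop:sym}.

In types ${}^3D_4$ and $F_4$ we also use $\bpi^{1/2}$ for $\{d,e\}=\{1,3\}$ or
$\{2,6\}$. There $3\kappa\in\ZZ$, and $6\mid b_\rho$ on $I_{d,e}$. So by (H3) the
sign $\omega_\chi(-1)$ is constant on blocks.

\section{The exceptional types}\label{sec:exc}

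Names and degrees of unipotent characters are taken from \cite[\S13.9]{Ca}, the
series from \cite[Tab.~1 and~2]{BMM}, and the few parameters we need from
\cite{BM93}. We write $\theta$ for a primitive cube root of unity.

In the types of Theorem~\ref{thm:main}, a series with $r_d>0$ is determined by
$r_d$, with two exceptions. The two $5$-series of $E_6$ have $b\equiv0$ and
$b\equiv 2\pmod 5$ and are distinguished by $\eta_5$; the same goes for their
Ennola duals. The two non-toral $4$-series of $F_4$ with $r_4>0$ are not
separated, and will be treated on their own. All other intersections are unions
of blocks on both sides, so those with one element need no discussion. The same
is true of any intersection with a series on which $r_d=0$.

Property (N) is read off from the products $n_dn_e$ for the sets $I_{d,e}$. In
the other sets we use, characters with equal $b$ have equal degree, hence equal
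weight.

\subsection{A numerical lemma}
Table~\ref{tab:sets} lists nine sets that are too large for the size test. The
\emph{position} $u$ of a character is $b$ minus the number of positive roots,
suitably rescaled. The symbol $(w,w',\dots)_u$ stands for characters of weights
$w,w',\dots$ at each of the positions $u$ and $-u$. Square brackets contain the
weights at position $0$.

\begin{table}[htb]
\caption{Weighted sets}\label{tab:sets}
\small
$\begin{array}{c|c|l}
&m&\text{weights}\\\hline
\mathrm A&2&(1)_2(-4)_1[3,3]\\
\mathrm B&4&(1)_4(2,2)_2(-16,-16)_1[9,9,36]\\
\mathrm C&4&(1)_{12}(-4,-4)_6(81)_4(-64,-64)_3[9,9,9,9,36,36]\\
\mathrm D&3&(1)_3(-6)_2(6,9)_1[-4,-16]\\
\mathrm E&4&(1)_9(12)_6(15,-45)_3(-243)_1[20,180,320]\\
\mathrm F&6&(1)_6(6)_4(-40)_3(30,-15)_2(120,48)_1[-60,-240]\\
\mathrm G&6&(1)_{12}(-18)_8(40)_6(90,90,-45)_4(-512)_3(360,144)_2\\
&&\qquad[40,-80,-80,-180]\\
\mathrm H&4&(1)_6(6)_4(8)_3(-6,-54,3)_2(-24,48)_1[12,48,-24]\\
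\mathrm J&4&(1)_{18}(-12)_{12}(80)_9(-60,-135,-15)_6(-240,192)_3(729)_2\\
&&\qquad[-60,-240,-240,-540]
\end{array}$
\end{table}

\begin{lem}\label{lem:sets}
No set in Table~\ref{tab:sets} has a proper non-empty $m$-balanced subset.
\end{lem}

\begin{proof}
Let $X$ be an $m$-balanced subset. Its complement is also $m$-balanced, and we
may pass to it once. By (N) it suffices to confine $X$ to at most $m$ positions.
Let $Z$ be the total weight of $X$ at $0$. Let $p_w$ and $q_w$ be the sum and the
difference of the numbers of elements of $X$ of weight $w$ at positive and at
negative positions, so that $p_w\equiv q_w\pmod2$. ``By $g$'' refers to the
balancing equation for the polynomial $g(u)$.

(A) A proper non-empty subset of weight zero has weights $1,-4,3$. It fails the
equation for $u$, since $\pm2\pm4\ne0$.

(B) By $u^2$, $p_2$ is even. By $u^2-1$, $15p_1+6p_2=Z$. As
$Z\in\{0,9,18,36,45,54\}$, this forces $Z=0$ or $54$. We may assume $Z=0$, and
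then $p_1=p_2=0$.

(C) By $u^3-16u$, $16q_1-5q_{-4}+14q_{-64}=0$, so these three numbers vanish. By
$u$, $q_{81}=0$, and we may assume $p_{81}=0$. By $u^2$, $p_1=p_{-4}+4p_{-64}$,
so $p_{-64}=0$. By $1$, $Z=3p_1$. Since $9\mid Z$, we get $p_1=0$.

(D) By $u^2-1$, $8p_1-18p_{-6}=Z$. So $p_{-6}$ is even, say $0$. As $Z\le0$, we
get $p_1=0$.

(E) By $u^2-9$, $8p_1+36p_{12}+216p_{-243}=Z$. We may assume $p_{-243}\le1$. Then
$Z\in\{0,20,180,200\}$, and only $0$ is a value of the left side.

(F) By $(u^2-1)(u^2-4)$, $280p_1+270p_6-400p_{-40}=-Z$. So $p_6$ is even, say
$0$. Reducing modulo $3$ gives $p_1=p_{-40}$, and both vanish since $Z\le0$.

(G) By $(u^2-4)(u^2-16)$, $280(p_1+p_{-512})-810p_{-18}+400p_{40}=-Z$. So
$p_{-18}$ is even, say $0$. Since $-Z\le340$ and $-Z\ne280$, all terms vanish.

(H) By $u^3-4u$, $8q_1+12q_6+5q_8+3q_{-24}-6q_{48}=0$. Reducing modulo $3$ gives
$q_8=-q_1$. This equation and the one for $u^3-u$ now read
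$$q_1+4q_6+q_{-24}-2q_{48}=0,\qquad q_1+20q_6-2q_{-6}-18q_{-54}+q_3=0 .$$
Hence $q_6=q_{-54}$. If this is non-zero, the two equations force $p_w=1$ for all
$w\ne-6$. Then $p_{-6}=1$ by $u^2$, and $Z=18$ by $1$, which is impossible. So
$p_6$ and $p_{-54}$ are even, and we may assume $p_{-54}=0$. By $1$, taken modulo
$3$, $p_8=p_1$. By $u^2$,
$$9p_1+8p_6+p_3+4p_{48}=2p_{-6}+2p_{-24}\le8,$$
so $p_1=p_6=0$. The total weights at $-2,\dots,2$ are therefore
$a\cdot(1,-4,6,-4,1)$ for some $a$. The positions $1,2$ allow only $a=0,-6$, and
$Z\ge-24$ excludes $-6$. So $X$ is empty by (N).

(J) By $u^3-36u$,
$$4q_1-12q_{-12}+25q_{80}+15q_{-240}-12q_{192}-36q_{729}=0 .$$
Reducing modulo $3$ and $4$ gives $q_{80}=q_{-240}=-q_1$. It follows that
$q_{729}=-q_1$ and $q_{192}=-q_{-12}$. Then by $u$,
$$16q_1+8q_{-12}+4q_{-60}+9q_{-135}+q_{-15}=0.$$
So $q_{-60}=0$ and $q_{-15}=-q_{-135}$, and the latter is non-zero if $q_1$ is.
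By $1$, taken modulo $3$ and $5$, we have $p_{80}=p_1$ and
$p_1-p_{729}\equiv2(p_{-12}-p_{192})\pmod5$. Both differences are even, so both
vanish. By $u^2$,
$$18p_1=4p_{-60}+9p_{-135}+p_{-15}+4p_{-240}.$$
If $p_1=1$, this gives $p_{-60}=1$, contrary to $q_{-60}=0$. So we may assume
$p_1=0$. By $1$, $Z=-180p_{-12}$, which is possible only for $p_{-12}=0$.
\end{proof}

\subsection{Type $G_2$}

\begin{prop}
Conjecture~\ref{conj} is true in type $G_2$.
\end{prop}

\begin{proof}
Only toral series matter. The set $I_{1,2}$ has four elements and $m=2$. All
other intersections except $I_{3,6}$ have three elements. These pass the size
test. The set $I_{3,6}$ consists of $\ph{1,0},\ph{1,6}$, of weight $1$, and
$G_2[\theta^{\pm1}]$, of weight $-1$. The first two lie in the blocks $I_{1,3}$
and $I_{1,6}$, so $f_3=f_6=1$ on them. They have $b=0,12$, so they lie in
different classes. On each side there are thus two blocks, each containing one
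cuspidal character. These two characters have equal degree, and we label them in
$\cT_3$ so that the blocks agree.
\end{proof}

\subsection{Type ${}^3D_4$}

\begin{prop}
Conjecture~\ref{conj} is true in type ${}^3D_4$.
\end{prop}

\begin{proof}
Only toral series matter, and always $m=2$. The size test leaves $I_{3,6}$, which
is the set A, and $I_{1,3}$, $I_{2,6}$, which have weights $(1)_2(-2)_1[4,-2]$.
Each of the last two omits at most one character of either relative Weyl group,
$W(G_2)$ or $G_4$. So both signs $\omega_\chi(-1)$ occur, and on each side the
set splits into two triples. The only $2$-balanced triple containing the weight
$4$ is $(-2)_1[4]$.
\end{proof}

\subsection{Type $F_4$}
In Table~\ref{tab:F4}, a star denotes the two characters $\phi',\phi''$. A row
with $b<24$ also represents the Alvis--Curtis duals, which have the same $n_d$
and have $48-b$ in place of $b$. Blank entries are zero.

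\begin{table}[htb]
\caption{Values of degrees for $F_4$}\label{tab:F4}
\small
$\begin{array}{l|r|rrrrrrr}
&b&n_1&n_2&n_3&n_4&n_6&n_8&n_{12}\\\hline
\ph{1,0}&0&1&1&1&1&1&1&1\\
\ph{4,1}&12&4&&-2&2&&&-1\\
\ph{2,4}^*&12&2&-2&-1&&1\\
B_{2,1}&12&&-4&&-2&2&&1\\
\ph{9,2}&16&9&9&&-3&&-1\\
\ph{8,3}^*&18&8&-8&2&&-2\\
\ph{12,4}&24&12&&&1&3\\
\ph{9,6}^*&24&9&1&&&1\\
\ph{1,12}^*&24&1&9&1\\
\ph{4,7}^*&24&4&&-2\\
\ph{4,8}&24&4&&1&3\\
\ph{6,6}'&24&6&6&&2\\
\ph{6,6}''&24&6&6&&&&&1\\
\ph{16,5}&24&16&&-2&&&1\\
B_{2,\epsilon'},B_{2,\epsilon''}&24&&4&&&-2\\
B_{2,r}&24&&&&2&&&-1\\
F_4^{I}[1]&24&&4&&3&1\\
F_4^{II}[1]&24&&12&3&1\\
F_4[-1]&24&&16&&&-2&1\\
F_4[\theta^{\pm1}]&24&&&-3&&-3&&1\\
F_4[\pm i]&24&&&&4&&-1&1
\end{array}$
\end{table}

\begin{prop}
Conjecture~\ref{conj} is true in type $F_4$.
\end{prop}

\begin{proof}
\emph{Two toral series.} Here $m=\max\{v_d|\bG|,v_e|\bG|\}$. The size test
applies to $I_{3,8}$, $I_{6,8}$, and $I_{d,e}$ with $d\le2$ and $4\mid e$. The
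sets $I_{3,4},I_{4,6}$ are A, the sets $I_{1,6},I_{2,3}$ are B, and $I_{1,2}$ is
C. So all of these are single blocks.

Consider $I_{1,3}$. In $W(F_4)$, the element $-1$ acts in $\ph{n,j}$ by $(-1)^j$.
The relative Weyl group of $\bT_3$ is $G_5\cong C_3\times\mathrm{SL}_2(3)$, where
$-1$ acts trivially exactly in the characters of odd degree. By the table, both
rules split $I_{1,3}$ into the same two sets of nine elements. These pass the
size test. The set $I_{2,6}$ is handled in the same way, with $-x$ in place of
$x$.

It follows that $f_e=1$ on $I_{1,e}$ for $e=4,6,8,12$, and that
$f_3(\ph{1,24})=1$. In each of $I_{3,12}$, $I_{6,12}$ and $I_{4,8}$, the
characters $\ph{1,0}$ and $\ph{1,24}$ thus lie in different classes. So these
six-element sets split into two triples on both sides. Balancing shows that the
triple containing $\ph{1,0}$ is, respectively,
$$\{\ph{1,0},\ph{4,13},F_4[\theta^{\pm1}]\},\quad
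\{\ph{1,0},B_{2,\epsilon},F_4[\theta^{\pm1}]\},\quad
\{\ph{1,0},\ph{9,10},F_4[\pm i]\},$$
for one choice of each sign. Likewise $\ph{1,0},\ph{4,1},\ph{4,13}$ lie in
different classes of the nine-element set $I_{4,12}$, which must split as
$$\{\ph{1,0},\ph{1,24},B_{2,r}\},\quad\{\ph{4,1},B_{2,\epsilon},F_4[\pm i]\},\quad
\{\ph{4,13},B_{2,1},F_4[\mp i]\}.$$
These triples give $f_3(\ph{4,13})=1$, so $f_3=1$ on $I_{1,3}$. They also show
that every $f_e$ takes the two values $\theta^{\pm1}$ on $F_4[\theta^{\pm1}]$,
and $\pm i$ on $F_4[\pm i]$, where defined. Choose the labellings so that
$f_e(F_4[\omega])=\omega$ for these four characters. Then the triples match, and
so do the classes in $I_{8,12}$ and $I_{3,6}$. Those in $I_{8,12}$ have two
elements. Those in $I_{3,6}$ have weights $1,-1,-1,-4,-4,9$. They are blocks,
because a splitting would produce two triples, and no triple containing $9$ has
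weight zero.

\emph{Other series.} There are four non-toral series with $r_d>0$. One is the
$1$-series of the five characters $B_{2,\bullet}$, and one is its Ennola dual.
The other two are $4$-series $\cQ',\cQ''$, each containing one character from
each of the pairs $\ph{2,4}^*$, $\ph{2,16}^*$, $\ph{4,7}^*$,
$\{B_{2,\epsilon'},B_{2,\epsilon''}\}$. For all four, $|\bL|/\Deg\la$ is a
monomial times $\Phi_1^2\Phi_2^2\Phi_4$, so \eqref{eq:def} gives the defects.

Apart from singletons, the first two series meet other series in three elements
with both defects positive, or in four elements with both defects $2$. These pass
the size test. Their intersections with $\cQ',\cQ''$ have both defects $0$.

Finally, $\cQ'$ and $\cQ''$ meet $\cT_e$, for $e=1,2,3,6$, in triples. On the
side of $\cQ',\cQ''$ these have defect $2$, so they are blocks. On the side of
$\cT_e$, the six characters are those of defect $1$, so they form a union of
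blocks. The rank one parameters, $(\pm x,-1)$ or $(1,\pm x,x^2)$, stay distinct at
$\ze_4$. By Lemma~\ref{lem:bal}(b), each block therefore meets all of
$b=12,24,36$.

The four characters with $b\ne24$ stay irreducible and distinct at $\ze_4$.
Indeed, they are linear for $e=3,6$, and for $e=1,2$ they are the four extensions
of the two-dimensional representations of the two subalgebras of type $A_2$. The
other two characters have twice their dimension, so each links at most two of
them. Hence there are two blocks, each containing one character of each degree.
We label them so that they go to $\cQ'$ and $\cQ''$. This does not disturb the
other blocks, in which these pairs stay together or are singletons.
\end{proof}

\subsection{Types $E_6$ and ${}^2E_6$}
In Table~\ref{tab:E6}, a row with $b<36$ also represents the dual character. This
has $72-b$ in place of $b$, the opposite $n_8$, and the same $n_d$ otherwise. For
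the eight values of $d$ in the table, the orders $|\bT_d|$ are
$$\Phi_1^6,\quad\Phi_1^2\Phi_2^4,\quad\Phi_3^3,\quad\Phi_1^2\Phi_4^2,\quad
\Phi_3\Phi_6^2,\quad\Phi_1\Phi_2\Phi_8,\quad\Phi_9,\quad\Phi_3\Phi_{12}.$$

\begin{table}[htb]
\caption{Values of degrees for $E_6$}\label{tab:E6}
\small
$\begin{array}{l|r|rrrrrrrr}
&b&n_1&n_2&n_3&n_4&n_6&n_8&n_9&n_{12}\\\hline
\ph{1,0}&0&1&1&1&1&1&1&1&1\\
\ph{6,1}&12&6&-2&-3&2&1&&&-1\\
\ph{20,2}&18&20&4&2&&-2&&-1\\
\ph{30,3}&24&30&-2&3&&1&-1\\
\ph{15,5}&24&15&-9&6&1&&&&1\\
\ph{15,4}&24&15&-1&-3&-3&-1\\
D_{4,1}&24&&-8&&-2&-2&1&&1\\
\ph{64,4}&27&64&&-8&&&&1\\
\ph{60,5}&30&60&-4&6&&2\\
\ph{24,6}&30&24&8&6&&2\\
\ph{81,6}&32&81&9&&-3&&1\\
\ph{80,7}&36&80&&-1&4&-3\\
\ph{60,8}&36&60&-4&-3&&-1\\
\ph{90,8}&36&90&-6&&2&&&-1\\
\ph{10,9}&36&10&-6&-8&2\\
\ph{20,10}&36&20&-12&2&&&&&-1\\
D_{4,r}&36&&-16&&-4&2&&&-1\\
E_6[\theta^{\pm1}]&36&&&-9&&3&&-1&1
\end{array}$
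\end{table}

\begin{prop}
Conjecture~\ref{conj} is true in types $E_6$ and ${}^2E_6$.
\end{prop}

\begin{proof}
The data for ${}^2E_6$ arise from those for $E_6$ by $x\mapsto-x$
\cite[Thm~3.3]{BMM}, \cite{BM93}. As the primitive roots $\ze_n$ are arbitrary,
it suffices to treat $E_6$.

\emph{Two toral series.} The sets
$I_{3,4},I_{1,4},I_{1,6},I_{1,3},I_{2,3},I_{1,2}$ are D, E, F, G, H, J, in this
order. The sets $I_{1,8},I_{1,9},I_{1,12}$ pass the size test. So these are single
blocks, and $f_e=1$ on $I_{1,e}$ for all $e$.

In any $I_{d,e}$, the characters $\ph{n,j}$ are thus sorted into classes by $b$
modulo $de$. In the following cases there is only one way to add the remaining
characters so that all classes are balanced, up to interchanging
$E_6[\theta^{\pm1}]$.
$$\begin{array}{c|l|l}
(d,e)&\text{total weights of the }\ph{n,j}&\text{remaining weights}\\\hline
(2,4)&-64,\ -32&64,\ 16,\ 16\\
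(4,6)&8,\ -8&-8,\ 4,\ 4\\
(4,8)&-2,\ 2&2,\ -2\\
(4,12)&2,\ -4,\ 2&-2,\ 4,\ -2\\
(3,6)&0,\ 27,\ 27&-27,\ -27\\
(3,9)&-9,\ -9&9,\ 9\\
(3,12)&0,\ 9,\ 9&-9,\ -9
\end{array}$$
Total weights suffice here, except for $(4,12)$, where the equation of degree one
places the two weights $-2$. We read off that every $f_e$, where defined, is $-1$
on the characters $D_{4,\bullet}$ and takes the two values $\theta^{\pm1}$ on the
cuspidal ones. Label these so that $f_e(E_6[\theta])=\theta$. Then the classes
agree on the two sides of every $I_{d,e}$.

It remains to see that the classes are blocks. For $d=8,9,12$ the relative Weyl
group is cyclic of order $d$, with Schur elements $\prod_{l\ne j}(1-u_j/u_l)$. A
class is then a set of coinciding parameters, so its size is one more than its
defect, and it passes the size test. So do the classes of $I_{2,4}$, $I_{2,6}$,
$I_{4,6}$, whose sizes are $9+6$, $9+9$, $5+5$, with $m=4,4,2$. One class of
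$I_{3,6}$ is A. The other two have weights $-3,3,3,12,12,-27$, and no triple
containing $-27$ has weight zero.

\emph{Other series.} The non-toral series with $r_d>0$ are as follows.
$$\begin{array}{c|l|l}
d&\text{characters}&|\bL|/\Deg\la\text{ up to a monomial}\\\hline
1&D_{4,\bullet}&\Phi_1^2\Phi_2^4\Phi_4^2\Phi_6\\
2&\ph{64,4}\text{ and its dual}&\Phi_1^5\Phi_2\Phi_3^2\Phi_5\\
3&D_{4,\bullet}&\Phi_2^2\Phi_3\Phi_6^2\Phi_{12}\\
4&\ph{20,2},\ph{60,5}\text{ and their duals}&\Phi_1^3\Phi_2^3\Phi_4\Phi_6\\
5&\ph{1,0},\ph{24,6},\ph{81,10},\ph{64,13},\ph{6,25}&\Phi_1^2\Phi_2\Phi_5\\
5&\text{the duals of these}&\Phi_1^2\Phi_2\Phi_5
\end{array}$$
By \eqref{eq:def}, in each intersection with at least two elements the two
defects are both zero or both positive. This settles intersections with at most
three elements.

The $4$-series meets $\cT_1,\cT_3$, and the $5$-series meet $\cT_1,\cT_2,\cT_3$,
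in four or five elements. On the non-toral side the defect is at least $3$. On
the toral side the rank one parameters are $(x,-1)$ for $\cT_1$, $(-x,-1)$ and
$(x^2,-1)$ for $\cT_2$, and $(1,x,x^2)$ for $\cT_3$. They stay distinct at the
root of unity concerned. So all blocks are $2$-balanced by Lemma~\ref{lem:bal},
and the size test applies.

Finally, the $4$-series is contained in $\cT_e$ for $e=2,6$, with both defects
$1$. It is a single block at $\ze_1$, so the analogue of $f_4$ for this series is
constant. On both sides, therefore, $b$ is constant modulo $4e$ on blocks. The
blocks are given by $b\in\{18,42\}$ and $b\in\{30,54\}$.
\end{proof}

This proves Theorem~\ref{thm:main}.

\subsection{Types $E_7$ and $E_8$}
For these types we prove much less than \cite{CM}, although the following
includes some cases left open there.

\begin{prop}
Let $\bG$ be of type $E_7$ or $E_8$, with any choice of the bijections $\Psi$.
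\begin{enumerate}
\item[(a)] A $d$-series meets every $e$-series in a union of blocks at $\ze_d$ if
it is toral, or if $d\notin\{1,2,4\}$ in type $E_7$, or if
$d\notin\{1,2,4,8,12\}$ in type $E_8$.
\item[(b)] In type $E_8$, the sets $I_{4,30}$ and $I_{4,15}$ are single blocks on
both sides.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $(\bM,\mu)$ be the $d$-cuspidal pair. Applying (H2) to the trivial
characters of $\bG$ and $\bM$ shows that $|\bG:\bM|_{x'}$ has a non-zero rational
value at $\ze_d$. Hence $\eta_d=\eta_d(\mu)$ on the series. Up to Ennola duality,
the series in question that share a positive $r_d$ have
$\eta_d(\mu)=\ze_d^{b_\mu}$, with $b_\mu$ as follows \cite[Tab.~1]{BMM}.
$$\begin{array}{c|cccc}
E_7&d=3&d=5&d=8&d=12\\
b_\mu&10,12,20&0,3,6&0,2,4,6&0,6\\\hline
E_8&d=3&d=5&d=7&d=9\\
b_\mu&32,36,40&8,12&0,2&0,3,6
\end{array}$$
These are distinct modulo $d$, so Proposition~\ref{prop:union} applies.

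(b) The parameters for $\cT_{30}$ are listed in \cite[(7.3)]{Lu}. The only five
with a common value at $\ze_4$ are $1,-x^2,x^4,-x^6,x^8$. So $I_{4,30}$ has five
elements, with distinct $b$, and $m=4$. The size test applies. Replacing $x$ by
$-x$ gives $I_{4,15}$.
\end{proof}

\section{Blocks for arbitrary reflection groups}\label{sec:graph}

We return to the generality of Section~\ref{sec:defect}. Let $P_n$ be the class
function $w\mapsto\operatorname{tr}(w^n\mid V^*)$. Here is the precise form of
Theorem~\ref{thm:gen}(b).

\begin{thm}\label{thm:graph}
Join $\chi,\psi\in\Irr(W)$ by an edge if $n=\kappa(c_\chi-c_\psi)$ is a positive
integer and $\langle\chi,\psi P_n\rangle\ne0$. The blocks of $\cH_R$ are the
connected components of this graph.
\end{thm}

We deduce this from a Jantzen sum formula, as Lyle and Mathas \cite{LM} did for
Ariki--Koike algebras. The homotopy below is that of Dunkl and Opdam \cite{DO}.
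Sum formulas were obtained from Euler characteristics by Andersen and Kulkarni
\cite{AK} for algebraic groups.

\begin{proof}
Let $(\xi_j)$ and $(y_j)$ be dual bases of $V^*$ and $V$. By \eqref{eq:rel}, the
element $\mathrm{eu}=\sum\xi_jy_j+kz$ acts by $n+kc_\psi$ in degree $n$ of
$\Delta(\psi)$. Let $\nabla(\psi)$ be the costandard module. As a graded
$S(V)\rtimes W$-module it is $R\otimes S(V^*)\otimes E_\psi$, with $V$ acting by
derivatives. Bars denote reduction modulo $t$, and $L(\psi)$ is the simple head
of $\bar\Delta(\psi)$.

The natural map $\Delta(\psi)\to\nabla(\psi)$ is injective, because no
$k(c_\chi-c_\psi)$ is a positive integer. Its cokernel $Q$ has finite length in
each degree. The modules $t^jQ/t^{j+1}Q$ are successive quotients of
$\bar Q=\bar\nabla(\psi)/L(\psi)$. They stabilise, and hence vanish for large
$j$. So $Q$ has finite length, and its composition factors are, up to
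multiplicity, those of $\bar\Delta(\psi)$ other than $L(\psi)$. We claim that
\begin{equation}\label{eq:sum}
[Q]=\sum_{\chi:\ n=\kappa(c_\chi-c_\psi)\in\ZZ_{>0}}
\langle\chi,\psi P_n\rangle\,[\bar\Delta(\chi)].
\end{equation}

By the eigenvalues of $\mathrm{eu}$, only these $\chi$ can occur. Fix one of
them. For a graded module $M$ put
$K^i(M)=\Hom_W(E_\chi,M_{n-i}\otimes\Lambda^iV^*)$, with differentials
$$D=\sum_jy_j\otimes(\xi_j\wedge),\qquad\partial=\sum_j\xi_j\otimes\iota_{y_j},$$
where $\iota$ is contraction. Multiplying graded characters by the alternating
sum of the $\Lambda^iV^*$ shows that the coefficient of $[\bar\Delta(\chi)]$ in
$[Q]$ is $\sum(-1)^i\operatorname{length}K^i(Q)$. The complex
$(K(\nabla(\psi)),D)$ is part of a polynomial de Rham complex in positive degree,
so it is exact. The coefficient therefore equals
$-\sum(-1)^i\operatorname{length}H^i(K,D)$, where $K=K(\Delta(\psi))$.

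For a reflection $s$, the map $1-s$ on $V^*$ has rank one, so it extends to the
derivation $1-s$ of $\Lambda V^*$. Thus \eqref{eq:rel} gives, on $K^i$,
\begin{align*}
D\partial+\partial D&=\sum_j\xi_jy_j\otimes1+i+k\sum_s\gamma_s\,s\otimes(1-s)\\
&=\mathrm{eu}\otimes1+i-kc_\chi=t(c_\psi-c_\chi),
\end{align*}
which is $t$ times a unit. Let $Z^i\subseteq K^i$ be the kernel of $\partial$.
The Koszul differential $\partial$ is exact, so it identifies $K^i/Z^i$ with
$Z^{i-1}$. By the identity above, the modules $Z^i\oplus DZ^{i-1}$ form an acyclic
subcomplex of $(K,D)$, and the quotient has terms $Z^{i-1}/tZ^{i-1}$. Hence
$$\sum(-1)^i\operatorname{length}H^i(K,D)=\sum(-1)^i\operatorname{rk}Z^{i-1}
=\sum(-1)^i\,i\operatorname{rk}K^i.$$
Newton's identity $\sum(-1)^i\,i\,[\Lambda^iV^*][S^{n-i}V^*]=-P_n$ now proves
\eqref{eq:sum}.

Since $Q$ lies in the block of $\psi$, \eqref{eq:sum} shows that edges stay
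inside blocks of $\cO_R$. Conversely, let $L(\varphi)\ne L(\psi)$ be a
composition factor of $\bar\Delta(\psi)$. It occurs in $Q$, hence in
$\bar\Delta(\chi)$ for some neighbour $\chi$ of $\psi$ with
$\kappa c_\chi>\kappa c_\psi$. By descending induction on $\kappa c_\psi$, the
characters $\varphi$ and $\psi$ lie in one component. Such pairs generate the
block relation of $\cO_R$, by BGG reciprocity. Now apply (KZ).
\end{proof}

Theorem~\ref{thm:graph} reduces Conjecture~\ref{conj} for $E_7$ and $E_8$,
including $d=3,4,6$, to a finite comparison of graphs given by ordinary character
tables. We have not carried out that comparison.

\end{document}
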